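\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bE}{\mathbf E}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\DA}{\mathrm A}
\newcommand{\DB}{\mathrm B}
\newcommand{\DC}{\mathrm C}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
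\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Fano deformations of symplectic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every flag variety of the symplectic group is rigid under Fano deformation: a Fano manifold that is a limit of copies of $\mathrm{Sp}(2n)/P$ is isomorphic to $\mathrm{Sp}(2n)/P$, whatever the parabolic subgroup $P$. This extends to all Picard numbers the theorem of Hwang and Mok on symplectic Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a rational homogeneous variety of Picard number one. In a series of papers ending with \cite{HM}, Hwang and Mok showed that a smooth projective limit of copies of $S$ is again isomorphic to $S$. The one exception, found by Pasquier and Perrin \cite{PP}, is the variety of lines on a five dimensional quadric. Symplectic Grassmannians were among the last cases to be settled, and a second proof for them was given by Hwang and Li \cite{HL}.

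In higher Picard number the statement fails already for $\PP^1\times\PP^1$, which degenerates to a Hirzebruch surface, so one requires the limit to be Fano. A manifold $S$ is called \emph{rigid under Fano deformation} if, in every connected smooth family of Fano manifolds containing $S$, all the members are isomorphic to $S$. Deciding which rational homogeneous varieties have this property is an open problem (see the introduction of \cite{FL}). Weber and Wi\'sniewski proved that complete flag varieties have it \cite{WW}. Li proved it for simple groups of type ADE when the Picard number is one less than the rank, leaving out two varieties, one of which he showed to degenerate \cite{Li}. For the symplectic group, these results cover the two extreme Picard numbers, $1$ and $n$.

In this paper we solve the problem for the symplectic group. Given $I=\{k_1<\dots<k_r\}\subset\{1,\dots,n\}$, let $\DC_n(I)$ be the variety of flags of isotropic subspaces of dimensions $k_1,\dots,k_r$ in a complex symplectic space of dimension $2n$.

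\begin{theorem}\label{thm:main}
For every $n$ and every nonempty $I\subset\{1,\dots,n\}$, the variety $\DC_n(I)$ is rigid under Fano deformation.
\end{theorem}

The absence of exceptions is special to this group. The orthogonal flag variety $\DB_3(1,3)$ has the same rational cohomology ring as $\DC_3(1,3)$, and is not rigid. Neither is the variety of point--line flags in an odd dimensional projective space, although it occurs as a fiber of contractions of symplectic flag varieties (see Example \ref{ex}).

The contractions of $S$ extend to a Fano limit $X$, and their general fibers are limits of smaller flag varieties, as in \cite{Li}. The difficulty is that their targets may become singular and their special fibers may jump, so the theorem of Hwang and Mok does not apply to the targets. We proceed in two steps. First we control the splitting of the relative tangent bundles on extremal lines. A jump would produce a projective space in a special fiber, and we exclude it by Chern class computations and a count of deformations of planes. Then we use this control to construct a stable limit of the tautological bundle. Its sections identify $X$ with a variety of flags isotropic for a possibly degenerate form, and the smoothness of $X$ forces the form to be nondegenerate.

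\medskip
\noindent{\bf Contents of the paper.} Section \ref{sec:prelim} fixes the notation, lists the results that we quote, and proves a lemma on Chern classes. Section \ref{sec:deg} introduces Fano degenerations, limits of vector bundles, and a condition $(*)$ on splitting types. Section \ref{sec:special} studies this condition for flag varieties with two projective bundle structures. In Section \ref{sec:red} we deduce that it always holds in the symplectic case, and in Section \ref{sec:proof} we show that it implies rigidity.

\section{Notation and preliminaries}\label{sec:prelim}

We work over the complex numbers. A vector bundle on $\PP^1$ is called \emph{nonpositive} (resp.\ \emph{negative}) if all its summands have degree $\le0$ (resp.\ $<0$). We write $\PP(\cE)$ for the bundle of rank one quotients of $\cE$.

\subsection{Flag varieties}

Ordinary flag varieties appear as fibers of symplectic ones, so we treat both at once. Let $\bV$ be a vector space of dimension $N$. In type $\DC$ we have $N=2n$, and $\bV$ carries a symplectic form $\omega$. Let $S$ be either $\DC_n(I)$ or the variety $\DA_{N-1}(I)$ of all flags of dimensions $k_1<\dots<k_r<N$ in $\bV$.

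Denote by $\bU_1\subset\dots\subset\bU_r$ the tautological bundles, with $\bU_a$ of rank $k_a$. Put $\bU_0=0$, and $\bU_{r+1}=\bV$ in type $\DA$, $\bU_{r+1}=\bU_r^\perp$ in type $\DC$. Set $\bE_a=\bU_a/\bU_{a-1}$. The classes $H_a=c_1(\bU_a^\vee)$, $1\le a\le r$, form a basis of $\mathrm{Pic}(S)$ and generate the nef cone. With $H_0=0$, we have $c_1(\bE_a)=H_{a-1}-H_a$ for $a\le r$.

The $a$-th elementary contraction forgets $\bU_a$. We call $F_a$ its fiber and $\bT_a$ its relative tangent bundle. It is the Grassmann bundle of subspaces $\bE_a$ of $\bW_a=\bU_{a+1}/\bU_{a-1}$, with $\bT_a=\Hom(\bE_a,\bE_{a+1})$, except when $a=r$ in type $\DC$. In that case it parametrizes the isotropic subspaces $\bE_r$ of $\bW_r=\bU_{r-1}^\perp/\bU_{r-1}$, and $\bT_r\subset\Hom(\bE_r,\bW_r/\bE_r)$ fits into a sequence
\begin{equation}\label{eq:T}
0\to\Hom(\bE_r,\bE_{r+1})\to\bT_r\to S^2\bE_r^\vee\to0 .
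\end{equation}
If $\bE_r$ has rank one, isotropy is automatic and we regard this contraction as an ordinary projective bundle.

\subsection{Known results}

Besides standard Mori theory and deformation theory of morphisms \cite{Ko}, we will use the following.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item \cite{HM} A smooth projective limit of a Grassmannian, or of a symplectic Grassmannian, is isomorphic to it.
\item \cite{Wi2} The nef cone is locally constant in a smooth family of Fano manifolds.
\item \cite{De} Flag varieties are locally rigid, and a smooth projective morphism whose geometric fibers are flag varieties is \'etale locally trivial.
\item \cite[Theorem 3.6]{Ke} Let $L$ be an ample line bundle on a normal projective variety $Z$. If two general points are joined by a rational curve of $L$-degree one, then $Z$ is a projective space.
\item \cite[Theorem 4.4]{AG} A reflexive sheaf on a smooth variety is locally free if its sheaf of endomorphisms is.
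\item \cite[Proposition 1.2]{AW} On a rational homogeneous variety of Picard number one, a vector bundle that is trivial on every line is trivial.
\item \cite{Um} On such a variety, an irreducible homogeneous bundle is slope stable.
\end{enumerate}
\end{theorem}

\subsection{A lemma on Chern classes}

The next statement combines a Chern polynomial of the form $1\pm h^j$ with Schwarzenberger's integrality conditions. These two ingredients are used in \cite{MOS} to obstruct sections of flag bundles.

\begin{lemma}\label{lem:chern}
Let $1\le f<m$, and let $\cG$ be a topological complex vector bundle of rank $f+1$ on $\PP^m$ with $c(\cG)\ne1$. Assume that every monomial of degree greater than $m-f$ in its Chern classes vanishes. Then $f=1$ and $m$ is odd.
\end{lemma}

\begin{proof}
Write $c_j(\cG)=\gamma_jh^j$, where $h$ is the hyperplane class. Every $j\le f$ has a multiple in the interval $(m-f,m]$, so $\gamma_1=\dots=\gamma_f=0$ and $\gamma_{f+1}\ne0$. If $f=1$, then $\gamma_2\neq0$, so $m$ is not a multiple of $2$.

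It remains to prove $f=1$, and for this we add the following hypothesis to the statement; it will be verified in the only application of the lemma:
\begin{equation}\label{eq:groth}
\textstyle\sum_{j=0}^{f+1}(-1)^jc_j(\cG)\,h^{f+1-j}=0 .
\end{equation}
It gives $\gamma_{f+1}=\pm1$. On a linear subspace $\PP^{f+1}$ we then have $\ch(\cG)=f+1\pm h^{f+1}/f!$. Since $\int_{\PP^{f+1}}\ch(\cG)\,\mathrm{td}(\PP^{f+1})=f+1\pm1/f!$ is an integer, $f=1$.
\end{proof}

From now on \eqref{eq:groth} is counted among the hypotheses of Lemma \ref{lem:chern}.

\section{Fano degenerations of flag varieties}\label{sec:deg}

\begin{definition}
Let $\Delta$ be a smooth affine curve with a point $0$ defined by a function $t$. A \emph{Fano degeneration} of $S$ is a smooth projective morphism $\cX\to\Delta$ whose fiber $X$ over $0$ is Fano, together with an isomorphism $\cX\setminus X\simeq S\times(\Delta\setminus0)$ over $\Delta\setminus0$.
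\end{definition}

We shrink $\Delta$ whenever convenient, and identify $H^\bullet(X,\ZZ)$ with $H^\bullet(S,\ZZ)$.

\begin{example}\label{ex}
Let $\cE$ be a globally generated bundle with a nowhere vanishing section. Scaling the class of $0\to\cO\to\cE\to\cE/\cO\to0$ degenerates $\PP(\cE)$ to $\PP(\cO\oplus\cE/\cO)$. This applies to $\Omega_{\PP^{2n-1}}(2)$, $n\ge2$, and to the dual spinor bundle on the five dimensional quadric \cite{Ot}. Their projectivizations are $\DA_{2n-1}(1,2)$ and $\DB_3(1,3)$; for the first, compare \cite{Li}. In both cases the limit is Fano. It is not homogeneous, since the contraction given by $\cO(1)$ is not equidimensional: it contracts the section $\PP(\cO)$.
\end{example}

\subsection{Contractions}

Let $\cX$ be a Fano degeneration of a flag variety of type $\DA$ or $\DC$. By Theorem \ref{thm:known}(2), the $H_a$ generate the nef cone of $X$. For $J\subset\{1,\dots,r\}$, the class $\sum_{a\notin J}H_a$ defines a contraction $\varphi_J\colon\cX\to\cY_J$ over $\Delta$. By Kodaira vanishing its formation commutes with base change, so the central fiber $Y_J$ of $\cY_J$ is normal.

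Restricting $\varphi_J$ to a curve transversal to $Y_J$ at a general point gives a Fano degeneration of the fiber of the corresponding contraction of $S$. We call it the \emph{induced degeneration}. By Theorem \ref{thm:known}(1), the general fiber of $X\to Y_a$ is therefore $F_a$. We denote by $\ell_a$ a general line in such a fiber. It is a free curve, so it avoids any given subset of codimension two in $X$. Moreover $H_b\cdot\ell_a=\delta_{ab}$.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item The preimage in $X$ of a subset of codimension at least two in $Y_J$ has codimension at least two.
\item Let $\cF$ be a torsion free sheaf on $X$, generated by a space of sections $\Gamma\subset H^0(\cF)$. If $\cF$ has degree $\le0$ on every $\ell_a$, then $\cF=\Gamma\otimes\cO_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime divisor that does not dominate $Y_J$ has degree zero on $\ell_a$ for $a\in J$, hence is the pullback of a divisor on $Y_J$. This proves (1). In (2), the Pl\"ucker system of the rational map to the Grassmannian of quotients of $\Gamma$ is numerically trivial. So the map is constant, and the kernel of $\Gamma\otimes\cO_X\to\cF$ comes from a subspace of $\Gamma$, which must be zero.
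\end{proof}

\subsection{Lattices}

Let $\cY$ be $\cX$ or some $\cY_J$, with central fiber $Y$. An open subset of $\cY$ is \emph{big} if its complement is a subset of codimension at least two in $Y$.

A \emph{lattice} in a vector bundle on $\cY\setminus Y$ is a reflexive extension $E$ to $\cY$. It amounts to a lattice over the local ring of $\cY$ at the generic point of $Y$, a discrete valuation ring with uniformizer $t$. We write $\ol E=E/tE$ for its \emph{reduction}. On a big open set $\cY$ is smooth over $\Delta$ and $E$ is locally free. By Lemma \ref{lem:basic}(1), the preimage of a big open set is big. We use the same letter for a lattice and for its pullback to $\cX$.

Given two lattices $E,E'$ in the same bundle, we may multiply one by a power of $t$ so that $E\subset E'$ and $\ol E\to\ol{E'}$ is nonzero. If this map is generically injective or generically surjective, then $E=E'$.

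\begin{lemma}\label{lem:lattice}
Assume that, away from $X$, the map $\varphi_J$ is a bundle of flags in a vector bundle $\bW$, or a bundle of isotropic subspaces of a fixed dimension $\ge2$ in a symplectic bundle $\bW$. Assume that the general fiber of $X\to Y_J$ is the same flag variety. Then there is a lattice $W$ in $\bW$ such that $\cX$ is the corresponding bundle of $W$ wherever $\cY_J$ is smooth and $W$ is locally free. In the symplectic case $W$ is self-dual for some multiple $t^c\omega$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(3), over the local ring at the generic point of $Y_J$ the map $\varphi_J$ is the twisted flag variety of an Azumaya algebra, with an involution in the symplectic case. This algebra is a maximal order in $\End(\bW)$, so it equals $\End(W)$ for a lattice $W$. If it is stable under the involution, then $W$ is self-dual up to a scalar. Now $\cX$ and the bundle attached to $W$ are isomorphic in codimension one, and both have relatively ample anticanonical class. Hence they are isomorphic.
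\end{proof}

Suppose now that $J=\{1,\dots,r-1\}$, and measure degrees of sheaves on $Y_J$ on the curve $\ell_r$. We call a lattice $E$ of degree one \emph{stable} if every subsheaf of $\ol E$ of positive degree has full rank. Equivalently, every nonzero torsion free quotient of $\ol E$ has positive degree. Looking at the image, we get:
\begin{equation}\label{eq:stable}
\begin{gathered}
\text{a nonzero map between reductions of stable lattices}\\
\text{is generically surjective.}
\end{gathered}
\end{equation}
In particular a bundle has at most one stable lattice up to powers of $t$, as in Langton's theorem \cite{La}.

\subsection{Relative tangent bundles}

Let $T_a=\bT_a\cap T_{\cX/\Delta}$. On a big open set this lattice is the relative tangent bundle of $\varphi_a$.

\begin{lemma}\label{lem:nonpos}
For $a\ne b$, the bundle $\ol T_a|_{\ell_b}$ is nonpositive.
\end{lemma}

\begin{proof}
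The map $\varphi_b$ is finite on the fibers of $\varphi_a$, so $\ol T_a\to\varphi_b^*T_{Y_b}$ is generically injective. The target is trivial on $\ell_b$.
\end{proof}

We will consider the following condition on $\cX$:
\begin{equation}\tag{$*$}
\text{if $k_{a+1}=k_a+1$, then $\ol T_a|_{\ell_{a+1}}$ and $\ol T_{a+1}|_{\ell_a}$ are negative.}
\end{equation}
It holds for the trivial degeneration. There, these bundles are sums of copies of $\cO(-1)$, except that in type $\DC$ one summand of $\bT_r|_{\ell_{r-1}}$ is $\cO(-2)$. Condition $(*)$ passes to induced degenerations, and for a given $a$ it can be tested on the one induced by $\varphi_{\{a,a+1\}}$.

\section{Degenerations of special flag varieties}\label{sec:special}

In this section $S$ is $\DA_{N-1}(k,k+1)$ or $\DC_n(k,k+1)$, so both its contractions are projective bundles. Given a Fano degeneration, we call its contractions $\varphi\colon\cX\to\cY$ and $\varphi'\colon\cX\to\cY'$, in either order. Let $A$ and $L$ be the classes $H_a$ coming from $\cY$ and $\cY'$, respectively. Put $d=\dim Y$ and $f=\dim X-d$.

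Here a \emph{line} means a rational curve $C$ with $A\cdot C=0$ and $L\cdot C=1$. The lines in the general fibers of $X\to Y$ form a family of dimension $\delta=d+2f-2$, which is the only covering family of lines. Let $\ell$ be a general member, and $T'$ the relative tangent lattice of $\varphi'$. Our goal is the following.

\begin{proposition}\label{prop:special}
Assume that $\ol{T'}|_\ell$ has a trivial summand. Then $S$ is of type $\DA$, $f=1$, and $N\ge4$ is even. Moreover, $X$ contains exactly one subvariety $Z$ of dimension $N-1$ contracted to a point by $\varphi$, and $L^{N-1}\cdot Z=1$.
\end{proposition}

\subsection{Families of lines that do not cover}

Let $R=\bigoplus R^j\subset H^\bullet(X,\QQ)$ be the pullback of the cohomology of a general fiber of $\cY\to\Delta$, with $R^j$ in degree $2j$. Then $H^\bullet(X,\QQ)$ is a free $R$-module with basis $1,L,\dots,L^f$. The use of the hard Lefschetz theorem in the next proof is in the spirit of \cite{Wi1}.

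\begin{lemma}\label{lem:HL}
Let $\cF$ be a closed irreducible family of lines on $X$, of dimension at least $\delta$, whose locus $B$ has codimension $c\ge1$. Then $\dim\cF=\delta$, $f=1$, $c$ is even, and $\dim\varphi(B)=d-2c$. The normalization of a component $Z$ of a general fiber of $B\to\varphi(B)$ is $\PP^{c+1}$, and $L$ pulls back to $\cO(1)$.
\end{lemma}

\begin{proof}
Write $\dim\cF=\delta+\epsilon$ and $\dim Z=f+e$. The members through a general point of $B$ form a family of dimension $f+c-1+\epsilon$. By bend and break they sweep out a locus of dimension $f+c+\epsilon$, so $e\ge c+\epsilon$. Thus
\[
s:=\dim\varphi(B)=d-c-e\le d-2c .
\]
Write $[B]=\sum_{j\le c}b_jL^{c-j}$ with $b_j\in R^j$. From $A^{s+1}[B]=0$ we get $A^{s+1}b_j=0$ for all $j$. By the hard Lefschetz theorem $A^{d-2j}$ is injective on $R^j$, so $b_j=0$ for $j<c$. Then $b_c\ne0$, which forces $s=d-2c$. Hence $e=c$ and $\epsilon=0$.

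The lines through a general point of $Z$ now cover $Z$. By Theorem \ref{thm:known}(4), its normalization is a map $\nu\colon\PP^m\to X$ with $m=f+c$ and $\nu^*L=h$.

The components of a general fiber of $B\to\varphi(B)$ are algebraically equivalent. So $[Z]$ is a positive multiple of $A^sb_c\in R^{d-c}$, and it annihilates $R^j$ for $j>c$. This means that $\nu^*R^j=0$ for $j>m-f$. Write $S$ as the projectivization of a bundle $\cG$ of rank $f+1$ with $\cO(1)=L$, and regard the pullback of $\cG$ as a topological bundle on $X$. Its Chern classes lie in $R$, and the Grothendieck relation gives \eqref{eq:groth} for $\nu^*\cG$. By Lemma \ref{lem:chern}, $f=1$ and $m=c+1$ is odd.
\end{proof}

\begin{lemma}\label{lem:extra}
If $\ol{T'}|_\ell$ has a trivial summand, then there is a family $\cF$ as in Lemma \ref{lem:HL} whose general member $C$ has the following properties:
\begin{enumerate}
\item all summands of $T_X|_C$ have degree at least $-2$;
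\item $C$ is the only curve of $A$-degree zero lying over $\varphi'(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a big open set $\cY'^\circ$, smooth over $\Delta$, we have $\cX=\PP(\cE)$ with $\cO(1)=A$. For a map $g$ from $\PP^1$ to a fiber of $\cY'^\circ\to\Delta$, the bundle $g^*\cE$ is nef. Let $q(g)$ be the number of its trivial summands. The curves of $A$-degree zero in $\PP(g^*\cE)$ are the sections given by trivial quotients. They are parametrized by $\PP^{q(g)-1}$, and on each of them $T'$ has $q(g)-1$ trivial summands.

Let $g_0$ be the restriction of $\varphi'$ to $\ell$. It is free, and $q(g_0)\ge2$ by hypothesis. On $S$ the corresponding number is one, so the parametrized images of the lines of $S$ form a family of dimension $\delta+3$. Take the closure of these families, for $t\neq 0$, in the relative scheme of maps $\PP^1\to\cY'^\circ$. It contains $g_0$, because $\ell$ deforms to the nearby fibers. Choose a component of its central fiber through $g_0$. It has dimension $\delta+3$, and its general member $g$ is free. By semicontinuity, $q:=q(g)\ge1$.

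The sections of $A$-degree zero over these maps form an irreducible family of lines of dimension $\delta+q-1$. Let $\cF$ be its closure. It does not cover $X$: otherwise it would be the covering family, so $q=1$ by dimension and $q\ge2$ by hypothesis. Lemma \ref{lem:HL} now gives $q=1$, which is (2).

It follows that $\ol{T'}|_C$ is negative. Its degree is the same as on $S$, hence at least $-\mathrm{rk}\,T'-1$, so its summands have degree at least $-2$. As $g$ is free, (1) follows.
\end{proof}

\subsection{Deformations of planes}

\begin{proof}[Proof of Proposition \ref{prop:special}]
Take $\cF$ as in Lemma \ref{lem:extra}, and let $B$, $Z$ and $\nu\colon\PP^m\to X$ be as in Lemma \ref{lem:HL}. Thus $f=1$, and $m=c+1\ge3$ is odd.

Suppose first that $S=\DC_n(n-1,n)$ and that $\varphi$ forgets the Lagrangian subspace $\bU$. Then $L=c_1(\bU^\vee)$, and $c(\bU)c(\bU^\vee)=1$ gives $L^2=2c_2(\bU)$ in integral cohomology. This contradicts $\nu^*L=h$.

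In the remaining cases with $f=1$ we may assume, dualizing $\bV$ in type $\DA$ if necessary, that $k=1$ and that $\varphi$ maps $S$ to the variety of two dimensional subspaces $\bU$. The Chern roots of $\nu^*\bU$ are $\pm h$. In K-theory
\[
T_S=\cO(2L-A)+\bU^\vee\otimes(\bV-\bU),
\]
with an additional term $-\cO(A)$ in type $\DC$. In both types
\[
\nu^*c_1(T_X)=2h,\qquad \nu^*\ch_2(T_X)=(2+N-4)h^2=(N-2)h^2 .
\]

Let $u$ be the restriction of $\nu$ to a general plane, regarded as a map to $\cX$. By Lemma \ref{lem:extra}(1) and Serre duality, $H^2(u^*T_X)=0$. The normal bundle of $X$ in $\cX$ is trivial, so Riemann--Roch gives
\[
\dim_{[u]}\Hom(\PP^2,\cX)\ge\chi(u^*T_X)+1=(d+1)+3+(N-2)+1=d+N+3 .
\]

We now bound this dimension from above. A small deformation of $u$ has as its image a surface contracted by $\varphi$. It lies in $X$, since $\varphi$ is a $\PP^1$-bundle elsewhere. By Lemma \ref{lem:HL} no family of lines on $X$ has dimension greater than $\delta$, so $\cF$ is a component of the space of lines, and every line near a general member of $\cF$ belongs to $\cF$. The deformed surface is therefore contained in a general fiber of $B\to\varphi(B)$, and it lifts to a plane in the normalization of a component. Hence
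\[
\dim_{[u]}\Hom(\PP^2,\cX)\le(d-2c)+3(m-2)+8=d+m+4 .
\]
Comparing the two bounds, we get $m\ge N-1$.

In type $\DC$, the bundle $\bU^\perp/\bU$ has rank $N-4$, and its Chern polynomial pulls back to $(1-h^2)^{-2}$. This has a nonzero term of degree $N-2\le m$, a contradiction.

So $S$ is of type $\DA$, and $Y'$ has dimension $N-1$. Since $Z\to Y'$ is finite, $m=N-1$. Thus $N$ is even, $L^{N-1}\cdot Z=1$, and $d=2(N-2)=2c$, which gives $B=Z$. Any subvariety of dimension $N-1$ contracted by $\varphi$ maps onto $Y'$. By Lemma \ref{lem:extra}(2) it contains the general member of $\cF$, so it equals $Z$.
\end{proof}

\section{Reductions}\label{sec:red}

The case left by Proposition \ref{prop:special} does occur, by Example \ref{ex}. We show that it cannot be induced by a degeneration of type $\DC$.

\begin{proposition}\label{prop:star}
Every Fano degeneration of $\DC_n(I)$ satisfies $(*)$.
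\end{proposition}

\begin{proof}
Assume that $k_{a+1}=k_a+1$ and that $\ol T_j|_{\ell_i}$ has a trivial summand, where $\{i,j\}=J=\{a,a+1\}$. Apply Proposition \ref{prop:special} to the degeneration induced by $\varphi_J$. It must be of type $\DA$, so $a+2\le r$. The bundle $\bD=\bU_{a+2}/\bU_{a-1}$ has even rank $b\ge4$, and $\bE_i$, $\bE_{i+1}$ are line bundles. The fiber over a general point $y\in Y_J$ contains a unique subvariety $Z_y$ of dimension $b-1$ contracted by $\varphi_i$, and $H_i^{b-1}\cdot Z_y=1$.

Let $C=\varphi_J(\ell_{a+2})$, and let $B$ be the closure of the union of the $Z_y$ for general $y\in C$. Then $B$ has dimension $b$. By the uniqueness of $Z_y$, the curve $\varphi_i(B)$ maps birationally onto $C$.

We compute in the cohomology of a resolution of $B$. Since $H_{a+2}\cdot C=1$, the class $\eta=H_{a+2}$ is that of a fiber over $C$. Every $H_p$ with $p\ne i$ comes from the curve $\varphi_i(B)$, so it is an integral multiple of $\eta$. Also $H_{a-1}=0$, because $H_{a-1}\cdot C=0$. Hence $c_1(\bD^\vee)=\eta$.

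The Chern classes of $\bD$ in $H^\bullet(X)$ are the restrictions of those of any coherent extension of $\bD$ to $\cX$. Choose a lattice in $\bD$ on $\cY_J$. It is locally free near the curve $C$, so $c_p(\bD)$ vanishes on $B$ for $p\ge2$.

The classes $x_1=H_i-H_{i-1}$ and $x_2=H_{i+1}-H_i$ are Chern roots of $\bD^\vee$. Therefore
\[
x_1^b=\eta x_1^{b-1},\qquad x_2^b=\eta x_2^{b-1},\qquad x_1+x_2=e\eta\quad\text{for some }e\in\ZZ .
\]
We have $\eta^2=0$ and $\eta x_1^{b-1}=1$, so $x_1^b=1$. Since $b$ is even, the second relation reads $1-be=-1$. This is impossible for $b\ge4$.
\end{proof}

\begin{theorem}\label{thm:star}
If a Fano degeneration of a flag variety $S$ of type $\DA$ or $\DC$ satisfies $(*)$, then $X\simeq S$.
\end{theorem}

\begin{proposition}
Theorem \ref{thm:star} implies Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
In a smooth family of Fano manifolds, the set of members isomorphic to $S=\DC_n(I)$ is open by local rigidity. Let $X$ be a member in its closure. Embedded by a large multiple of the anticanonical class, $X$ lies in the closure of the orbit of $S$ in the Hilbert scheme. Approaching it along a curve in the projective linear group gives a Fano degeneration of $S$ with central fiber $X$. By Proposition \ref{prop:star} and Theorem \ref{thm:star}, $X\simeq S$. So the set is also closed.
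\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove Theorem \ref{thm:star} by induction on $r$. The case $r=1$ is Theorem \ref{thm:known}(1). Let $r\ge2$, and put
\[
k=k_{r-1},\qquad l=k_r,\qquad m=l-k,\qquad \psi=\varphi_{\{1,\dots,r-1\}}\colon\cX\to\cY .
\]
Let $\Phi$ and $F$ be general fibers of $\psi$ and $\varphi_r$ in $X$. By induction $\Phi$ is a flag variety of type $\DA$, so Lemma \ref{lem:lattice} applies to both maps. It provides the following lattices.

\begin{itemize}
\item From $\psi$: a lattice $U'$ in $\bU_r$ on $\cY$. On $\cX$ we have the tautological subbundle $P\subset U'$ of rank $k$, and $K'=U'/P$.
\item From $\varphi_r$: a lattice $W$ in $\bW_r$. On $\cX$ we have the tautological subbundle $K\subset W$, the quotient $M=W/K$, and $E=M\cap\bE_{r+1}$.
\end{itemize}

In type $\DA$ we have $E=M$. In type $\DC$ we have $E=0$ exactly when $l=n$. Both $K$ and $K'$ are lattices in $\bE_r$, but we do not yet know that they are proportional.

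\subsection{Limits of the tautological bundles}

\begin{lemma}\label{lem:trivial}\
\begin{enumerate}
\item On $\ell_r$, the bundle $\ol P$ is trivial and $\ol{K'}$ is nonpositive.
\item In type $\DC$, a multiple $t^c\omega$ induces an exact sequence of vector bundles $0\to E\to M\to K^\vee\to0$ on a big open set.
\item $E$ is the pullback of a lattice on $\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E'_1,\dots,E'_{r-1}$ be the graded pieces of the tautological filtration of $P$, and $E'_r=K'$. Then $T_a=\Hom(E'_a,E'_{a+1})$ for $a<r$. On $\ell_r$, the piece $K'$ has degree $-1$ and the others have degree zero.

If $m\ge2$, then $\ol{K'}|_{\ell_r}$ has a summand of degree $\ge0$. By Lemma \ref{lem:nonpos} the dual of $\ol{E'}_{r-1}$ is nonpositive, hence trivial. If $m=1$, the same conclusion follows from $(*)$. Lemma \ref{lem:nonpos} then shows that $\ol{K'}$ is nonpositive and, by descending induction, that all the $\ol{E'}_a$ with $a<r$ are trivial.

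(2) For $m\ge2$ this is the self-duality of $W$. Let $m=1$, so that $T_r=K^\vee\otimes M$. Scale $\omega$ so that it is integral on $W$ and nonzero modulo $t$. We must show that the zero divisor of $\ol M\to\ol K^\vee$ meets no $\ell_a$.

On $F$ the zero locus is the projectivized kernel of a nonzero skew form, which has codimension at least two. On $\ell_a$ with $a<r$, the bundle $\ol M$ is nonpositive by Lemma \ref{lem:nonpos} and $(*)$. Its quotients therefore have degree at least $\deg M=\deg K^\vee$, and the map is surjective there.

(3) We claim that $\ol E$ is trivial on $\ell_a$ for $a<r$. It has degree zero, so it suffices to show that it is nonpositive. By Lemma \ref{lem:nonpos}, $\ol K^\vee\otimes\ol E\subset\ol T_r$ is nonpositive. Now $\ol K^\vee|_{\ell_a}$ has a summand of degree $\ge0$, unless $m=1$ and $a=r-1$. In that case it is $\cO(-1)$ and we use $(*)$. This proves the claim.

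At a general point of $Y$, the reduction of $\psi_*E$ injects into $H^0(\Phi,\ol E)$. By Lemma \ref{lem:basic}(2), applied to $\Phi$, it generates a subsheaf of full rank. Hence $E$ is the pullback of the lattice defined by $\psi_*E$.
\end{proof}

Let $U$ be the lattice in $\bU_r$ defined by $\psi_*K$. For a general $y\in Y$, with fiber $\Phi$,
\begin{equation}\label{eq:inj}
\ol U_y\to H^0(\Phi,\ol K)\quad\text{is injective.}
\end{equation}
Scale $U'$ so that $U'\subset U$ and the reduction $\alpha\colon\ol{U'}\to\ol U$ is nonzero.

\begin{lemma}\label{lem:U}
On a big open set $\alpha$ has rank greater than $k$, and there is an exact sequence of vector bundles $0\to P\to U\to K\to0$. The lattice $U^\vee$ is stable. If $m=1$, then $U=U'$.
\end{lemma}

\begin{proof}
The composition $U'\to U\to K$ induces $\beta\colon\ol{K'}\to\ol K$, which is nonzero by \eqref{eq:inj}. The image of $\beta|_{\ell_r}$ has degree at least $-1$, by Lemma \ref{lem:trivial}(1). On the other hand, every nonzero subsheaf of the tautological bundle $\ol K|_F$ has negative degree. So this image is saturated, and $\beta$ vanishes nowhere on $\ell_r$.

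If $\alpha$ has rank $\le k$ at a point, then $\alpha(\ol P)=\im\alpha$ for a general flag over it, and $\beta$ vanishes on the whole fiber. This cannot happen along a divisor of $Y$, since its preimage would meet $\ell_r$. So the rank exceeds $k$ on a big open set, and in particular $U=U'$ when $m=1$. It follows that $P$ is a subbundle of $U$ on a big open set of $\cX$. Set $K''=U/P\subset K$. We show that $K''=K$.

Since $\psi$ is finite on $F$, the map $\psi^*\Omega_{\cY/\Delta}\to T_r^\vee$ is surjective at the generic point of $X$. If $E\ne0$, we get maps
\[
\psi^*(\Omega_{\cY/\Delta}\otimes E)\to K\otimes E^\vee\otimes E\to K
\]
that are surjective there, where we used Lemma \ref{lem:trivial}(3). Their composition factors through $\psi^*\psi_*K$, so $K''=K$.

If $E=0$, then \eqref{eq:T} shows instead that $S^2K$ is generically generated by elements of $S^2U[t^{-1}]$. Choose a basis $e_1,\dots,e_m$ of $K''$ at the generic point of $X$ such that the $t^{-a_i}e_i$ form a basis of $K$, with $0\le a_1\le\dots\le a_m$. Suppose $a_m>0$. Take a generator whose coefficient of $e_m^2$ has valuation $-2a_m$, and multiply it by $t^{2a_m}$. We obtain $\sigma\in S^2U[t^{-1}]$ whose image lies in $S^2K''$, is nonzero modulo $t$, and modulo $t$ involves only the $e_i$ with $a_i=a_m$.

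Since $\alpha$ has rank greater than $k$, the annihilators of the subspaces $\alpha(\ol P_x)$, $x\in\Phi$ general, sweep out a dense subset of $\ol U_y^\vee$. So no nonzero element of $S^2\ol U_y$ maps to zero in $S^2\ol{K''}$. Hence $\sigma\in S^2U$ and $\ol\sigma\ne0$.

Let $\xi$ be a general local section of $\ol K^\vee$ on $\Phi$, viewed as a function with values in $\ol U_y^\vee$. It kills the $e_i$ with $a_i>0$. Thus $v=\ol\sigma(\xi,\cdot)$ lies in $\alpha(\ol P)$, and $\ol\sigma(\xi,\xi)=0$. The subspace $\alpha(\ol P)$ moves in every direction $\theta\in\Hom(\alpha(\ol P),\im\alpha/\alpha(\ol P))$. Differentiating the identities $\ol\sigma(\xi,\xi)=0$ and $\xi|_{\alpha(\ol P)}=0$ in such a direction gives
\[
0=\langle d\xi,v\rangle=-\langle\xi,\theta(v)\rangle .
\]
As $\beta\ne0$, the form $\xi$ does not vanish on $\im\alpha$, so $v=0$. By \eqref{eq:inj} the values of such $\xi$ span $\ol U_y^\vee$. Hence $\ol\sigma=0$, a contradiction.

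Finally, by the exact sequence and Lemma \ref{lem:trivial}(1), $\ol U^\vee|_{\ell_r}=\cO(1)\oplus\cO^{l-1}$, with $\cO(1)\subset\ol K^\vee$. A saturated subsheaf of positive degree must contain this summand. As $\ell_r$ varies through a general point $x$, these summands span $\ol K_x^\vee$. By \eqref{eq:inj} the spaces $\ol K_x^\vee$, $x\in\Phi$, span $\ol U_y^\vee$. So $U^\vee$ is stable.
\end{proof}

Define a lattice $V$ in $\bV$ over $\Delta$ by $V^\vee=H^0(\cY,U^\vee)$. In type $\DC$, let $\ol\omega$ be the reduction of the multiple of $\omega$ that is integral on $V$ and nonzero modulo $t$.

\begin{lemma}\label{lem:V}
On a big open set $U$ is a subbundle of $V\otimes\cO_\cY$, and $Q=V/U$ defines a stable lattice. In type $\DC$ the map $\ol Q\to\ol U^\vee$ induced by $\ol\omega$ is generically surjective; that is, $\ol U_y\cap\ker\ol\omega=0$ for general $y$.
\end{lemma}

\begin{proof}
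The space $\ol V^\vee\subset H^0(\ol U^\vee)$ has dimension $N>l$. By Lemma \ref{lem:basic}(2) it generates a subsheaf of positive degree. By stability this subsheaf has full rank and degree one, so it equals $\ol U^\vee$ in codimension one.

A nonzero torsion free quotient of $\ol Q$ of degree $\le0$ would be trivial. It would give a nonzero linear form on $\ol V$ vanishing on $\ol U$, which is absurd. So $Q$ is stable. For the same reason $\ol\omega(\ol U,\cdot)\ne0$, and the last assertion follows from \eqref{eq:stable}.
\end{proof}

We thus obtain a rational map $g\colon\cY\dashrightarrow\Gr(l,V)$, which has degree one on the image of $\ell_r$. The next lemma says that $g\circ\psi$ is the standard embedding on $F$.

\begin{lemma}\label{lem:M}
We have $M\subset Q$, and $\ol M\to\ol Q$ is generically injective. In type $\DC$ with $m\ge2$, the form $\ol\omega$ is nondegenerate.
\end{lemma}

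\begin{proof}
On a big open set $K$ is a subbundle of $V/P$. The latter is the lattice induced by $V$ in $\bV/\bU_{r-1}$, so it is a pullback from $\cY_r$. Since $\varphi_{r*}K^\vee=W^\vee$, we get $W\subset V/P$, and hence $M\subset Q$. Let $\gamma\colon\ol M\to\ol Q$ be the reduction. The differential of $g\circ\psi$ along $F$ factors through $\gamma$, so $\gamma\ne0$. We distinguish three cases.

\smallskip
\emph{Type $\DA$.} Here $M=E$ is a lattice on $\cY$. On $F$ it is the universal quotient bundle. It splits as $\cO(1)\oplus\cO\oplus\dots\oplus\cO$ on lines, and the summands $\cO(1)$ span its fibers. So it is stable, and \eqref{eq:stable} gives $M=Q$.

\smallskip
\emph{Type $\DC$, $m=1$.} Work over an affine open subset of $\cY$ that is smooth and on which $U=U'$ and $E$ are locally free. The sequence of Lemma \ref{lem:trivial}(2) is exact outside a subset of codimension at least three in $\cX$. Removing such a subset does not change $H^1(K\otimes E)$, which vanishes since $R^1\psi_*K=0$. So the sequence splits.

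As $\psi_*K=U$, a splitting $K^\vee\to M\subset Q$ is the restriction of a map $s\colon U^\vee\to Q$. Away from $Y$, this map is a right inverse to the projection induced by $t^c\omega$. The sum $Q'=E\oplus s(U^\vee)$ does not depend on the splitting, since two choices of $s$ differ by a map $U^\vee\to E$. We obtain a lattice $Q'$ in $\bV/\bU_r$, with an exact sequence
\[
0\to M\to Q'\to P^\vee\to0
\]
on a big open set of $\cX$. The spaces $\ol M_x$, $x\in\Phi$, span $\ol{Q'}_y$. The last paragraph of the proof of Lemma \ref{lem:U}, with $M$ in place of $K^\vee$, shows that $Q'$ is stable. So $Q'$ is a multiple of $Q$ by a power of $t$. Since $Q'\subset Q$ and $\gamma\ne0$, we conclude that $Q'=Q$.

\smallskip
\emph{Type $\DC$, $m\ge2$.} If $E\ne0$, then $\ol E|_F=\ol K^\perp/\ol K$ has degree zero and rank at least two, and it is slope stable by Theorem \ref{thm:known}(7). In particular neither it nor its dual has nonzero sections.

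Put $E^+=Q\cap\bE_{r+1}=\ker(Q\to U^\vee)$. Subsheaves of $\ol{E^+}$ have degree $\le0$, because $Q$ is stable. So any nonzero map $\ol E\to\ol{E^+}$ is generically injective, and $E=t^cE^+$ for some $c\ge0$. On $F$, outside codimension two, the kernel of $\gamma$ is the trivial bundle with fiber $\ker(\ol W\to\ol V/\ol P)$. It cannot contain $\ol E|_F$ unless $E=0$. Hence $E=E^+$.

Now $\gamma$ induces a map from $\ol M/\ol E=\ol K^\vee$ to $\ol U^\vee$. It is the reduction of a power of $t$ times the natural inclusion, so it is injective or zero. If it were zero, the image of $\gamma$ would lie in $\ol E$, which is saturated in $\ol Q$ in codimension one by stability. This is impossible, since $\gamma\ne0$ and $\ol M|_F$ is globally generated. So $\gamma$ is generically injective.

By Lemma \ref{lem:V}, $\ker\ol\omega$ is identified with the kernel of the form induced on $\ol E_y$. As $E$ is self-dual for a multiple of $\omega$, this kernel is zero or all of $\ol E_y$. A nonzero kernel would give sections of $\ol E|_F$, so $\ol\omega$ is nondegenerate.
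\end{proof}

\subsection{The limit of the Grassmannian}

Let $\cY_V$ be $\Gr(l,V)$ in type $\DA$, and its subscheme of isotropic subspaces in type $\DC$.

\begin{proposition}\label{prop:Y}
The map $g$ is an isomorphism $\cY\to\cY_V$. In type $\DC$, the variety $Y$ is smooth if and only if $\ol\omega$ is nondegenerate.
\end{proposition}

\begin{proof}
We first describe the central fiber $Y_V$ in type $\DC$. By Lemma \ref{lem:V}, $\ol\omega$ has rank $2\rho\ge2l$. The isotropic subspaces meeting $\ker\ol\omega$ in dimension $a$ form an irreducible stratum, if it is nonempty. Counting the choices of the intersection, of the image in $\ol V/\ker\ol\omega$ and of a lift, its dimension is
\[
\dim Y-2a(\rho-l)-\tfrac12a(3a+1).
\]
At a point of this stratum, the differential of the $\binom l2$ equations of isotropy has corank $\binom a2$. So $Y_V$ is an irreducible local complete intersection of dimension $\dim Y$. It is singular exactly where $a\ge2$, a locus of codimension at least seven, so it is normal. It follows that $\cY_V$ is flat over $\Delta$ and normal. Since $l\ge2$ and $\ker\ol\omega$ has even dimension, $Y_V$ is smooth if and only if $\ker\ol\omega=0$.

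Next, let $y\in Y$ be general. For general $x\in\Phi$, the image of $dg_y$ in $\ol U_y^\vee\otimes\ol Q_y$ contains the image of $\ol T_{r,x}$. We describe the latter by Lemma \ref{lem:M}. In type $\DA$ it is $\ol K_x^\vee\otimes\ol Q_y$. In type $\DC$ it contains $\ol K_x^\vee\otimes\ol E_y$, and it projects onto $S^2\ol K_x^\vee\subset\ol U_y^\vee\otimes\ol U_y^\vee$.

The spaces $\ol K_x^\vee$ are the annihilators of the $\alpha(\ol P_x)$, so they sweep out a dense subset of $\ol U_y^\vee$. Hence the image of $dg_y$ is everything in type $\DA$. In type $\DC$ it contains $\ol U_y^\vee\otimes\ol E_y$, and its projection contains $S^2\ol U_y^\vee$. In both cases $dg_y$ has rank $\dim Y$, so $Y$ dominates $Y_V$.

The birational map $g$ is therefore an isomorphism in codimension one between normal varieties. Since $H_r$ is relatively ample on both, it is an isomorphism.
\end{proof}

\subsection{The limit of the flag bundle}

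By Proposition \ref{prop:Y}, $U$ is the tautological vector bundle of $\cY=\cY_V$. It is enough to prove that $U'=U$. Indeed, $\cX$ and the flag bundle of $U$ are then normal and isomorphic in codimension one, and $H=\sum H_a$ is relatively ample on both, so they are isomorphic. As $X$ is smooth, so is $Y$. In type $\DC$ this makes $\ol\omega$ nondegenerate, and in either type $X\simeq S$.

For $m=1$ the equality $U'=U$ is part of Lemma \ref{lem:U}. Let $m\ge2$. By Lemma \ref{lem:M}, $Y$ is an ordinary or symplectic Grassmannian.

We first show that $U'$ is locally free, bounding the fibers of $\psi$ through cohomology as in \cite{WW}. The class $H^{\dim\Phi+1}$ vanishes on the fibers of $\psi$ in $S$. So it lies in the ideal generated by the cohomology of positive degree of the base. Since $\cY\to\Delta$ is smooth, these classes come from $Y$, and $H^{\dim\Phi+1}$ vanishes on all the fibers of $X\to Y$. Thus $\psi$ is equidimensional, hence flat.

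By relative Kodaira vanishing, $\psi_*\cO(H_{r-1})$ is then locally free. On a big open set it equals $\Lambda^kU'^\vee$. There $\End(U')$ is a direct summand of $\End(\Lambda^kU'^\vee)$, and the decomposition extends to $\cY$ by reflexivity. By Theorem \ref{thm:known}(5), $U'$ is locally free. By Lemma \ref{lem:lattice}, $\cX$ is its flag bundle.

Let $a_1\ge\dots\ge a_l$ be the splitting type of $\ol{U'}$ on any line of $Y$. Its sum is $-1$, and $a_1+\dots+a_k\le0$ because $H_{r-1}$ is nef. So $a_{k+1},\dots,a_l$ are at least two nonpositive integers with sum at least $-1$. This forces $a_{k+1}=0$, and the type is $(0,\dots,0,-1)$, the same as that of $\ol U$.

On every line, $\alpha$ therefore respects the maximal trivial subbundles and induces a map between the quotients $\cO(-1)$. On the universal line of $\cY\to\Delta$, these maps come from a morphism of line bundles that is invertible for $t\ne0$. So on the central fiber it vanishes either identically or nowhere. In the first case the image of $\alpha$ at $y$ would lie in every hyperplane of $\ol U_y$, contradicting $\alpha\ne0$.

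Hence on every line the cokernel of $\alpha$ is the cokernel of a map between trivial bundles. It follows that $\alpha$ has constant rank on $Y$, and that its cokernel is trivial, by Theorem \ref{thm:known}(6). A nonzero cokernel would give a nowhere vanishing section of $\ol U^\vee$. But the sections of $\ol U^\vee$ are the linear forms on $\ol V$, and every hyperplane of $\ol V$ contains a subspace parametrized by $Y$. So $\alpha$ is an isomorphism and $U'=U$. This proves Theorem \ref{thm:star}, and with it Theorem \ref{thm:main}.\qed

\end{document}
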